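\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\title[Moduli of generalised tautological bundles: a short proof]{Moduli of generalised tautological bundles on Hilbert schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
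Krug, Reede and Zhang proved that generalised tautological bundles on Hilbert schemes of points on a surface are stable and fill connected components of their moduli spaces. We give a short proof of both theorems which uses neither the derived McKay equivalence nor stability with respect to movable curve classes.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

Let $S$ be a smooth complex projective surface with an ample divisor $H$, and let $S^{[n]}$ be its Hilbert scheme of $n$ points. Stable bundles on $S$ are a rich source of stable bundles on $S^{[n]}$. Following work of Schlickewei and Wandel, Stapleton \cite{Sta} proved that the tautological bundle of a stable bundle other than $\cO_S$ is stable. Further examples are due to Reede and Zhang \cite{RZ22} and to O'Grady \cite{OGrigid,OGmany}.

Krug, Reede and Zhang \cite{KRZ} introduced a class containing the tautological bundles and many of O'Grady's examples. They used it to realise products of moduli spaces on $S$ as components of moduli spaces on $S^{[n]}$. The purpose of this note is to prove their result by more elementary means.

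\subsection{Construction}

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$ and an irreducible representation $W_j$ of each $\sym_{\lambda_j}$. Put $\sym_\lambda\coloneqq\prod_j\sym_{\lambda_j}$ and $\WW\coloneqq\bigotimes_jW_j$. The isospectral Hilbert scheme $I\coloneqq(S^{[n]}\times_{S^{(n)}}S^n)_{\mathrm{red}}$ comes with projections
\[
S^{[n]}\xleftarrow{\ q\ }I\xrightarrow{\ p\ }S^n .
\]
For vector bundles $E_1,\dots,E_k$ on $S$, set $\EE\coloneqq E_1^{\boxtimes\lambda_1}\boxtimes\dots\boxtimes E_k^{\boxtimes\lambda_k}$ and
\begin{equation}\label{eq:def}
G\coloneqq\Ind_{\sym_\lambda}^{\sym_n}(\EE\otimes\WW),\qquad
F=F_\lambda^\WW(E_1,\dots,E_k)\coloneqq(q_*p^*G)^{\sym_n}.
\end{equation}
The sheaf $F$ is the \emph{generalised tautological bundle} of \cite{KRZ}.

\subsection{Main results}

Stability always means slope stability. For a polarised variety $Y$, we denote by $M_Y$ the moduli scheme of stable sheaves on $Y$. By a \emph{moduli space of stable bundles} on $S$ we mean an open subscheme of $M_S$ whose points are vector bundles with one fixed Hilbert polynomial.

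The first theorem contains \cite[Theorems 0.1 and 2.9]{KRZ}.

\begin{theorem}\label{thm:stab}
Let $M_1,\dots,M_k$ be moduli spaces of $H$-stable bundles on $S$. There is an ample divisor $\tilde H$ on $S^{[n]}$ such that $F_\lambda^\WW(E_1,\dots,E_k)$ is an $\tilde H$-stable vector bundle whenever $[E_j]\in M_j$ for all $j$ and the $E_j$ are pairwise non-isomorphic.
\end{theorem}

We polarise $S^{[n]}$ by any such $\tilde H$. The second theorem is \cite[Theorems 0.2 and 3.7]{KRZ}, and involves the following hypothesis.

\begin{condition}\label{cond}
For each $([E_1],\dots,[E_k])\in M_1\times\dots\times M_k$ there is a total order $\prec$ on $\{1,\dots,k\}$ such that $\Hom(E_j,E_i)=\Ext^1(E_j,E_i)=0$ whenever $i\prec j$.
\end{condition}

\begin{theorem}\label{thm:moduli}
Let $M_1,\dots,M_k$ be smooth projective connected components of moduli spaces of $H$-stable bundles on $S$, and let each $W_j$ have a rectangular Young diagram. Condition~\ref{cond} can always be arranged by tensoring the bundles in each $M_j$ with a line bundle $L_j$. Whenever it holds,
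\[
\varphi\colon M_1\times\dots\times M_k\longrightarrow M_{S^{[n]}},\qquad
([E_1],\dots,[E_k])\longmapsto[F_\lambda^\WW(E_1,\dots,E_k)]
\]
is an isomorphism onto a connected component of $M_{S^{[n]}}$.
\end{theorem}

The proof in \cite{KRZ} draws on substantial theory at two points, and we replace it by a direct argument at both.

The first is the passage from a nef divisor to an ample divisor which works for a whole family. In \cite{KRZ} this is done by adapting the proof of \cite[Theorem 2.8]{RZ22}. That proof combines Stapleton's perturbation argument, the finiteness and openness theorems for movable curve classes of \cite{GKP}, and the hard Lefschetz theorem for semismall maps \cite{dCM}. We instead squeeze all the bundles $F$ between two fixed bundles of the same rank. Taking determinants and expanding a binomial then finishes the job (Lemma~\ref{lem:ample}).

The second is the derived McKay equivalence \cite{BKR,Hai,Kru}. It is used in \cite{KRZ} to recover $G$ from $F$, to show that $\varphi$ is injective, and to compute tangent spaces. The first two tasks need only the locus of distinct points. For the third, an \emph{upper bound} on $\dim\Ext^1(F,F)$ suffices, and removing a subset of codimension two can only enlarge this group. We may therefore work where $p$ is the blow-up of a smooth centre. There the bound follows from $H^*(\PP^1,\cO(-1))=0$ (Proposition~\ref{prop:bound}).

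The one deep input we keep is Haiman's theorem that $q$ is flat. It is built into the statement that $F$ is a vector bundle: if $\lambda=(1,\dots,1)$ and the $E_j$ have rank one, then $F$ is locally isomorphic to $q_*\cO_I$.

Much of the remaining argument goes back to earlier work, although we prove every step. The overall plan and the K\"unneth computations come from \cite{KRZ}. Testing stability on $S^n$ is the method of \cite{Sta}, who follows Mistretta. The sequence in Lemma~\ref{lem:seq} appears for $n=2$ in \cite{OGmany} and in general in \cite[Lemma 4.1]{KRZ}; in both places it serves to compute Chern classes. The concluding dimension count is that of \cite[Lemma 1.6]{RZ21}. We do not discuss the formula for $c_1(F)$ in \cite{KRZ}, which is independent of the two theorems.

\subsection{Structure of the paper}

Section~\ref{sec:bundles} lists the results we quote and describes $F$ and $G$. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab} and Theorem~\ref{thm:moduli} in Section~\ref{sec:moduli}. Both are trivial for $n=1$, so we assume $n\geqslant2$.

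\section{Generalised tautological bundles}\label{sec:bundles}

This section collects the background and two elementary properties of the construction \eqref{eq:def}.

\subsection{Hilbert schemes and stable sheaves}

A subscript $\circ$ on $S^n$, $I$ or $S^{[n]}$ denotes the open set lying over the cycles with $n$ distinct points. A subscript $*$ denotes the open set lying over the cycles with at least $n-1$ distinct points. Restrictions of maps and sheaves keep their names. We use the following facts.

\begin{enumerate}
\item[(H1)] The scheme $S^{[n]}$ is a smooth projective variety of dimension $2n$. The divisor $H_{S^n}\coloneqq\sum_i\mathrm{pr}_i^*H$ descends to an ample divisor on $S^{(n)}$ \cite{Fog}. Its pull-back $H_{S^{[n]}}$ to $S^{[n]}$ is thus nef, and $q^*H_{S^{[n]}}=p^*H_{S^n}$.
\item[(H2)] The scheme $I$ is a normal variety, and $q$ is finite and flat of degree $n!$ and is the quotient by $\sym_n$; see \cite{Hai}, and \cite{Sca} for arbitrary surfaces.
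\item[(H3)] The map $p\colon I_*\to S^n_*$ is the blow-up of the big diagonal $\Delta\subset S^n_*$, which is the disjoint union of the smooth subvarieties $\Delta_{il}=\{x_i=x_l\}$ of codimension $2$. The complement of $S^{[n]}_*$ has codimension at least $2$, and that of $S^n_*$ has codimension at least $4$; see \cite[\S6]{Bea} and \cite[Proposition 3.4.2]{Hai}.
\end{enumerate}

By (H2), $q_*p^*G$ is a vector bundle, and hence so is its direct summand $F$. Each operation in \eqref{eq:def} is functorial in the $E_j$ and commutes with base change. Applied to vector bundles on $S\times T$, the construction therefore gives a vector bundle on $S^{[n]}\times T$ whose fibres over $T$ are the corresponding bundles $F$.

We also need three textbook facts about a smooth polarised projective variety $Y$.

\begin{enumerate}
\item[(S1)] Stable bundles are simple. If $V\not\cong V'$ are stable bundles with $\mu(V)\geqslant\mu(V')$, then $\Hom(V,V')=0$.
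\item[(S2)] A direct sum of stable bundles of the same slope is semistable, and every saturated subsheaf of that slope is a direct summand \cite[Corollary 1.6.11]{HL}.
\item[(S3)] The tangent space of $M_Y$ at $[V]$ is $\Ext^1(V,V)$. The part of $M_Y$ with a given Hilbert polynomial is quasi-projective, and has an \'etale cover of finite type which carries a universal family \cite[\S\S4.3--4.6]{HL}.
\end{enumerate}

By (S3), Serre's theorems on global generation and vanishing hold uniformly for the members of a moduli space of stable bundles, and for their duals and tensor products.

\subsection{First properties}

The map $q\colon I_\circ=S^n_\circ\to S^{[n]}_\circ$ is an \'etale Galois cover with group $\sym_n$. So the natural equivariant map $q^*F\to p^*G$ restricts to an isomorphism
\begin{equation}\label{eq:open}
q^*F\cong G\quad\text{on }S^n_\circ .
\end{equation}
We now describe this map along the exceptional divisor $D\subset I_*$. Let $p_D\colon D\to\Delta$ be the projection, which is a $\PP^1$-bundle. Let $N$ be the direct summand of $G|_\Delta$ given on $\Delta_{il}$ by the $(-1)$-eigenbundle of the transposition $(i\,l)$.

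\begin{lemma}\label{lem:seq}
On $I_*$ there is an exact sequence
\[
0\longrightarrow q^*F\longrightarrow p^*G\longrightarrow p_D^*N\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The last map is restriction to $D$ followed by projection. By \eqref{eq:open}, it suffices to check exactness over the completed local ring $R$ of a point $z\in D$, lying over $\Delta_{il}$ say. The stabiliser of $z$ is generated by $\tau=(i\,l)$, which fixes $D$ pointwise near $z$. Hence $R=R^\tau\oplus tR^\tau$, where $t$ is an equation of $D$ with $\tau t=-t$.

Choose a basis of the completed stalk of $p^*G$ consisting of $\tau$-invariant elements $e_\alpha$ and anti-invariant elements $f_\beta$. The completed stalk of $F$ at $q(z)$ is the module of $\tau$-invariants, which has the $R^\tau$-basis $e_\alpha,tf_\beta$. These elements also form an $R$-basis of the kernel of $p^*G\to p_D^*N$.
\end{proof}

Next we describe $G$. Let $w=(w_1,\dots,w_n)$ run through the words in which each letter $j$ occurs $\lambda_j$ times, and put $E_w\coloneqq E_{w_1}\boxtimes\dots\boxtimes E_{w_n}$. Then
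\begin{equation}\label{eq:words}
G\cong\bigoplus_wE_w\otimes\WW .
\end{equation}
The group $\sym_n$ permutes the summands transitively, and the stabiliser of $\EE\otimes\WW$ is $\sym_\lambda$.

\begin{lemma}\label{lem:words}
Let $a\geqslant0$. Suppose that, for some total order $\prec$ on $\{1,\dots,k\}$, we have $\Ext^b(E_j,E_i)=0$ whenever $i\prec j$ and $b\leqslant a$. Then
\[
\Ext^a(G,G)^{\sym_n}\cong\bigl(\Ext^a(\EE,\EE)\otimes\End\WW\bigr)^{\sym_\lambda}.
\]
\end{lemma}

\begin{proof}
Two distinct words $w,w'$ are rearrangements of each other, so $w'_i\prec w_i$ at some position $i$. The K\"unneth formula then gives $\Ext^a(E_w,E_{w'})=0$. Only the diagonal blocks of $\Ext^a(G,G)$ remain. As they are permuted transitively, the invariants are those of one block under its stabiliser.
\end{proof}

\section{Stability}\label{sec:stab}

We prove stability first for the nef divisor $H_{S^{[n]}}$ and then for an ample divisor. For a nef divisor $h$ on a smooth projective variety of dimension $d$, stability is defined as usual by the slope $\mu_h(U)=c_1(U)\cdot h^{d-1}/\rk U$. It can be tested on saturated subsheaves.

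\subsection{Stability of box products}

The next statement is due to O'Grady \cite[Lemma 4.7]{OGrigid}. As in \cite[Proposition 4.4]{OGHK}, we restrict to general slices.

\begin{lemma}\label{lem:box}
If $V_1,\dots,V_n$ are $H$-stable bundles on $S$, then $V=V_1\boxtimes\dots\boxtimes V_n$ is $H_{S^n}$-stable.
\end{lemma}

\begin{proof}
Let $0\neq U\subseteq V$ be saturated with $\mu(U)\geqslant\mu(V)$. It is a subbundle outside a closed set $Z$ of codimension at least $2$. Choose a general point $x\in S^n\setminus Z$, and let $S_i\cong S$ be the slice through $x$ on which only the $i$-th coordinate varies. Each $S_i\cap Z$ is finite. Hence $U|_{S_i\setminus Z}$ extends to a saturated subsheaf
\[
U_i\subseteq V|_{S_i}=V_i\otimes K_i,\qquad K_i\coloneqq\bigotimes_{l\neq i}V_l(x_l),
\]
with $c_1(U_i)=c_1(U)|_{S_i}$. Expanding $H_{S^n}^{2n-1}$ gives
\[
0\leqslant\mu(U)-\mu(V)=(2n-1)!\,\Bigl(\frac{H^2}{2}\Bigr)^{n-1}\sum_{i=1}^n\bigl(\mu_H(U_i)-\mu_H(V_i)\bigr).
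\]
By (S2) no term of the sum is positive. So all terms vanish, and each $U_i$ is a direct summand. Since $V_i$ is simple, $U_i=V_i\otimes K_i'$ for a subspace $K'_i\subseteq K_i$. Thus the fibre $U(x)\subseteq\bigotimes_iV_i(x_i)$ is preserved by every $\End V_i(x_i)$. These algebras generate $\End V(x)$, so $U(x)=V(x)$ and $U=V$.
\end{proof}

\subsection{Stability on the Hilbert scheme}

\begin{proposition}\label{prop:nef}
If $E_1,\dots,E_k$ are pairwise non-isomorphic $H$-stable bundles, then $F$ is $H_{S^{[n]}}$-stable.
\end{proposition}

\begin{proof}
Order the $E_j$ by increasing slope, breaking ties arbitrarily. By (S1), Lemma~\ref{lem:words} applies with $a=0$, and Schur's lemma gives $\End(G)^{\sym_n}=\CC$.

Let $0\neq U\subseteq F$ be saturated with $\mu(U)\geqslant\mu(F)$. By \eqref{eq:open}, the sheaf $q^*U$ on $S^n_\circ$ extends uniquely to a saturated subsheaf $U'\subseteq G$, which is $\sym_n$-invariant. The classes $q^*c_1(U)$ and $p^*c_1(U')$ differ by a Weil divisor supported on $I\setminus I_\circ$. This divisor is killed by $p_*$, because $S^n\setminus S^n_\circ$ has codimension $2$. The projection formula therefore gives
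\[
n!\,\mu_{H_{S^{[n]}}}(U)=\mu_{H_{S^n}}(U'),
\]
and the same identity holds for $F$ and $G$. Hence $\mu(U')\geqslant\mu(G)$.

The bundles $E_w$ in \eqref{eq:words} are stable by Lemma~\ref{lem:box}, and have equal slopes by symmetry. So (S2) provides a projection of $G$ onto $U'$. Its average over $\sym_n$ is an equivariant projection onto $U'$, and must be a scalar. Thus $U'=G$ and $U=F$.
\end{proof}

The following lemma moves the divisor into the ample cone. Playing an integral gap against a bounded error is a familiar device; for openness statements concerning a single sheaf, see \cite[Theorem 3.4]{GKP}, \cite[Proposition 4.8]{Sta} and \cite[Corollary 7.6]{Jin}. Here one effective divisor bounds the error, which makes the estimate uniform.

\begin{lemma}\label{lem:ample}
Let $h$ be a nef divisor and $A$ an ample divisor on a smooth projective variety of dimension $d\geqslant2$, and let $r\geqslant1$. There is an integer $m>0$ such that every $h$-stable bundle $V$ admitting injective maps of sheaves
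\[
\cO(-A)^{\oplus r}\longrightarrow V\longrightarrow\cO(A)^{\oplus r}
\]
is stable for the ample divisor $mh+A$.
\end{lemma}

\begin{proof}
Let $U\subset V$ have rank $u$ with $0<u<r$, and put $\xi\coloneqq r\,c_1(U)-u\,c_1(V)$. We need $\xi\cdot(mh+A)^{d-1}<0$. By hypothesis the integer $\xi\cdot h^{d-1}$ is at most $-1$.

Projection to $u$ suitable summands embeds $U$ in $\cO(A)^{\oplus u}$. Taking determinants of this map and of $\cO(-A)^{\oplus r}\to V$ shows that
\[
2ruA-\xi=r\bigl(uA-c_1(U)\bigr)+u\bigl(rA+c_1(V)\bigr)
\]
is effective or zero. Write $(mh+A)^{d-1}=m^{d-1}h^{d-1}+\gamma_m$. The class $\gamma_m$ is a positive combination of products of nef divisors, so it is non-negative on effective divisors. Therefore
\[
\xi\cdot(mh+A)^{d-1}\leqslant-m^{d-1}+2r^2A\cdot\gamma_m .
\]
The last term is a polynomial in $m$ of degree at most $d-2$ which depends only on $h$, $A$ and $r$. So the right-hand side is negative for large $m$.
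\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $r_j$ be the rank of the bundles in $M_j$. Choose $b$ such that $E_j(bH)$ and $E_j^\vee(bH)$ are globally generated for all $j$ and all $[E_j]\in M_j$. Sections forming a basis at one point give generic isomorphisms
\[
\cO_S(-bH)^{\oplus r_j}\longrightarrow E_j\longrightarrow\cO_S(bH)^{\oplus r_j}.
\]
Applying the functor $F_\lambda^\WW$, we obtain generic isomorphisms $F_-\to F\to F_+$, where the bundles $F_\pm$ do not depend on the $E_j$.

Choose an ample divisor $A$ on $S^{[n]}$ such that $F_-(A)$ and $F_+^\vee(A)$ are globally generated. With $r=\rk F_\pm$, we get in the same way injective maps
\[
\cO(-A)^{\oplus r}\longrightarrow F_-\longrightarrow F\longrightarrow F_+\longrightarrow\cO(A)^{\oplus r}.
\]
By Proposition~\ref{prop:nef} and Lemma~\ref{lem:ample}, we can take $\tilde H=mH_{S^{[n]}}+A$.
\end{proof}

\section{Moduli spaces of generalised tautological bundles}\label{sec:moduli}

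We bound the tangent spaces of $M_{S^{[n]}}$ at the points $[F]$ and then compare dimensions.

\subsection{Self-extensions}

\begin{proposition}\label{prop:bound}
There is an injection $\Ext^1(F,F)\hookrightarrow\Ext^1(G,G)^{\sym_n}$.
\end{proposition}

\begin{proof}
Let $V$ be a vector bundle on a smooth variety and $Z$ a closed subset of codimension at least $c$. Then $H^a_Z(V)=0$ for $a<c$ \cite[\S3]{Har}. So restriction to the complement of $Z$ is injective on $H^1(V)$ if $c\geqslant2$, and bijective if $c\geqslant3$. By (H3) we get
\begin{equation}\label{eq:depth}
\Ext^1(F,F)\hookrightarrow\Ext^1_{S^{[n]}_*}(F,F),\qquad
\Ext^1(G,G)\cong\Ext^1_{S^n_*}(G,G).
\end{equation}
The line bundle $\cO_D(D)$ has degree $-1$ on the fibres of $p_D$, so all its direct images vanish. Duality for the divisor $D$ and the projection formula give
\[
\Ext^a_{I_*}(p_D^*N,p^*G)\cong H^{a-1}\bigl(D,\,p_D^*(N^\vee\otimes G|_\Delta)\otimes\cO_D(D)\bigr)=0
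\]
for all $a$. We thus have $\sym_n$-equivariant isomorphisms
\[
\Ext^1_{S^n_*}(G,G)\cong\Ext^1_{I_*}(p^*G,p^*G)\cong\Ext^1_{I_*}(q^*F,p^*G)\cong\Ext^1_{S^{[n]}_*}(F,q_*p^*G).
\]
The first holds because $Rp_*\cO=\cO$ for the blow-up of a smooth centre. The second follows from Lemma~\ref{lem:seq} and the vanishing above, and the third is adjunction. The invariant part of the last group is $\Ext^1_{S^{[n]}_*}(F,F)$, so \eqref{eq:depth} gives the claim.
\end{proof}

\begin{lemma}\label{lem:ext}
Assume Condition~\ref{cond}, and let every $W_j$ be rectangular. For $[E_j]\in M_j$ we have
\[
\Ext^1(G,G)^{\sym_n}\cong\bigoplus_{j=1}^k\Ext^1(E_j,E_j).
\]
\end{lemma}

\begin{proof}
The $E_j$ are simple, so the K\"unneth formula gives
\[
\Ext^1(\EE,\EE)\cong\bigoplus_j\Ext^1(E_j,E_j)\otimes\CC^{\lambda_j},
\]
where $\CC^{\lambda_j}$ is the permutation representation of $\sym_{\lambda_j}$. By Lemma~\ref{lem:words}, Schur's lemma and Frobenius reciprocity, $\Ext^1(E_j,E_j)$ occurs in $\Ext^1(G,G)^{\sym_n}$ with multiplicity space
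\[
(\CC^{\lambda_j}\otimes\End\WW)^{\sym_\lambda}\cong\End_{\sym_{\lambda_j-1}}(W_j).
\]
By the branching rule \cite[Theorem 2.8.3]{Sag}, the restriction of $W_j$ to $\sym_{\lambda_j-1}$ has one irreducible summand for each removable box of the Young diagram. A rectangle has exactly one such box, so the multiplicity space is $\CC$.
\end{proof}

\subsection{An isomorphism onto a connected component}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Put $\cM\coloneqq M_1\times\dots\times M_k$.

\textsc{Step 1: the twist.} Take $L_j=\cO_S(jtH)$. By Serre duality,
\[
\Ext^a(E_j\otimes L_j,E_i\otimes L_i)^\vee\cong H^{2-a}\bigl(E_i^\vee\otimes E_j\otimes\omega_S((j-i)tH)\bigr).
\]
For $i<j$ and $a\leqslant1$, this vanishes at all points of $\cM$ once $t$ is large. From now on we assume Condition~\ref{cond}. It implies that the $M_j$ are pairwise disjoint, so Theorem~\ref{thm:stab} applies at every point of $\cM$.

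\textsc{Step 2: $\varphi$ is a morphism.} By (S3), some \'etale cover $T\to\cM$ carries universal families for all the $M_j$. Applying \eqref{eq:def} to them gives a family of stable bundles on $S^{[n]}$, hence a morphism $T\to M_{S^{[n]}}$. Its two pull-backs to the reduced scheme $T\times_\cM T$ agree on closed points, so they are equal. The morphism therefore descends to $\cM$.

\textsc{Step 3: $\varphi$ is injective.} We recover the $E_j$ from $F$; compare \cite{KR} and the references there for ordinary tautological bundles. By \eqref{eq:open}, $F$ determines the bundle $G$ outside codimension $2$, hence on all of $S^n$. By \eqref{eq:words}, the restriction of $G$ to a slice $S\times\{y\}$, with $y\in S^{n-1}$, is a direct sum of copies of $E_1,\dots,E_k$ in which each of them occurs. A coherent sheaf on a projective variety determines its indecomposable summands up to isomorphism \cite{Ati}. So $E_j$ is recovered as the only one which belongs to $M_j$.

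\textsc{Step 4: the image.} Since $\cM$ is projective and $\varphi$ is injective, $Z\coloneqq\varphi(\cM)$ is closed and irreducible of dimension $\dim\cM$. At each $[F]\in Z$, we combine (S3), Proposition~\ref{prop:bound}, Lemma~\ref{lem:ext} and the smoothness of the $M_j$ to obtain
\[
\dim Z\leqslant\dim_{[F]}M_{S^{[n]}}\leqslant\dim\Ext^1(F,F)\leqslant\sum_j\dim\Ext^1(E_j,E_j)=\dim\cM .
\]
Equality holds throughout. Hence $M_{S^{[n]}}$ is smooth at $[F]$, and $Z$ is its only irreducible component through $[F]$. It follows that $Z$ is a smooth connected component. Finally, $\cM\to Z$ is a bijective morphism of smooth complex varieties, and so is an isomorphism by Zariski's main theorem.
\end{proof}

\end{document}
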